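\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\aveN}{\frac1N\sum_{n=1}^N}

\begin{document}

\title[Weighted square averages in $L^1$]{Convergence of weighted square averages in $L^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove almost everywhere convergence theorems in $L^1$ for weighted ergodic averages along quadratic polynomials. For a periodic weight there is a dichotomy. If the averages tend to zero in every finite cyclic system, then for every integrable function in every system they tend to zero along lacunary lengths, along a set of lengths of density one, and in the sense of Riesz means of any positive order. Otherwise all three statements fail in every nonatomic ergodic system. The first case includes odd Dirichlet characters along $n^2$ and the weight $(-1)^n$ along $n^2+n$.

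For the weights $e(n\theta)$ along the squares, Buczolich and Eisner asked whether some $\theta$ is $L^1$-good and whether every Liouville number is bad. Along the lengths $2^{2^k}$, and for logarithmic means, we show that all irrational non-Liouville numbers and a dense set of Liouville numbers are good. For the full sequence of lengths their questions remain open.
\end{abstract}

\maketitle

\section{Introduction}

Birkhoff's theorem holds for every integrable function. Many of its extensions to subsequences and weights are known only in $L^p$ with $p>1$, and the case $p=1$ has become a subject of its own. We recall three lines of work.

\begin{itemize}
\item \emph{Divergence.} Bourgain \cite{B} proved that polynomial averages converge almost everywhere in $L^p$, $p>1$. Buczolich and Mauldin \cite{BM} showed that the averages along the squares can diverge in $L^1$. LaVictoire \cite{L1} extended this to higher powers and the primes, and showed that divergence persists along every infinite set of lengths.

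\item \emph{Convergence.} The $L^1$ theorem holds along $\lfloor n^c\rfloor$ for $c$ close to $1$, by Urban, Zienkiewicz \cite{UZ} and Krause, Sun \cite{KS}. It holds along random sequences of subquadratic growth by LaVictoire \cite{L2}, and of quadratic growth by Burstein, Catani, Krause \cite{BCK}. Christ \cite{C} constructed algebraic examples of any polynomial growth.

\item \emph{Weights.} Put $e(x):=e^{2\pi ix}$. The averages along the squares with weights $e(n\theta)$ converge in $L^p$, $p>1$, see Bourgain \cite{B} and Eisner, Krause \cite{EK}. Buczolich and Eisner \cite{BE} proved divergence in $L^1$ for the weights $e(\theta P(n))$, $P\in\Z[\cdot]$, when $\theta$ is rational or belongs to a certain residual set. They asked whether every Liouville number is bad, and whether any number is good.
\end{itemize}

In the positive direction, a theorem of LaVictoire \cite{L3} turns uniform Fourier decay into convergence along some sufficiently sparse set of lengths. We know of no earlier $L^1$ theorem along the squares, with weights of this kind, for lacunary lengths or for a classical summation method. Such theorems are the subject of this paper.

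A \emph{system} is an invertible measure-preserving transformation $T$ of a probability space $(X,\mu)$, and $Tf:=f\circ T$. Throughout, $q$ is an integer-valued polynomial of degree two. For a weight $a$ and $\alpha>0$ we write
\[
A_Nf:=\aveN a(n)T^{q(n)}f,\qquad
A_N^\alpha f:=\aveN\Big(1-\frac nN\Big)^\alpha a(n)T^{q(n)}f,
\]
and $A_N^0:=A_N$. The mean of a periodic sequence is denoted by $\E$.

\begin{definition}
A periodic weight $a$ is \emph{balanced for $q$} if
\[
\E\, a(n)e(\xi q(n))=0\qquad\text{for every }\xi\in\Q.
\]
A sequence $(U_k)$ of finite linear combinations of powers of $T$ is \emph{universally $L^1$-bad} if every ergodic system on a nonatomic standard probability space carries an $f\in L^1$ with $\sup_k|U_kf|=\infty$ a.e.
\end{definition}

By Fourier expansion, $a$ is balanced if and only if it has mean zero on each set $\{n:q(n)\equiv c \bmod m\}$. Equivalently, $A_Nf\to0$ in every finite cyclic system. Our main result shows that this finite condition decides the $L^1$ problem.

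\begin{thm}\label{thm:main}
Let $a$ be periodic.
\begin{enumerate}
\item[(a)] If $a$ is balanced for $q$, then the following hold a.e.\ for every system and every $f\in L^1$.
\begin{enumerate}
\item[(i)] $A_{N_k}f\to0$ for any given sequence with $\inf_k N_{k+1}/N_k>1$.
\item[(ii)] $\frac1Y\sum_{N\le Y}|A_Nf|^p\to0$ as $Y\to\infty$, for every $1\le p<\infty$. In particular, $A_Nf(x)\to0$ along a set of lengths of density one.
\item[(iii)] $A_N^\alpha f\to0$ as $N\to\infty$, for every $\alpha>0$.
\item[(iv)] If also $\int|f|\log\log(e^e+|f|)\,d\mu<\infty$, then $A_Nf\to0$.
\end{enumerate}
\item[(b)] If $a$ is not balanced for $q$, then $(A^\alpha_{2^k})$ is universally $L^1$-bad for every $\alpha\ge0$. Hence each of \textup{(i)--(iii)} fails, whatever limit is allowed.
\end{enumerate}
\end{thm}

The condition is easy to test.

\begin{cor}\label{cor:ex}
\begin{enumerate}
\item[(a)] A Dirichlet character is balanced for $n^2$ if and only if at least one of its prime power components is odd.
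\item[(b)] For a reduced fraction $r/m$, the weight $e(nr/m)$ is balanced for $n^2+n$ if and only if $m\equiv2\pmod4$.
\item[(c)] For $\theta\in\Q$ and $P\in\Z[\cdot]$, the weight $e(\theta P(n))$ is never balanced for $n^2$.
\end{enumerate}
\end{cor}

For example, the averages along $(3n+1)^2$ and along $(3n+2)^2$ are both universally $L^1$-bad, yet their difference tends to zero in the senses (i)--(iii). Part (c) recovers the rational case of \cite{BE}. Part (b) shows that for $n^2+n$ both the good and the bad rationals are dense.

We turn to irrational parameters. For $P\in\Z[\cdot]$ let
\[
B_N^\theta f:=\aveN e(\theta P(n))T^{n^2}f .
\]
We call $\theta$ \emph{logarithmically good} if, for every system, every $f\in L^1$ and every sequence $N_k\ge2$ with $\inf_k\log N_{k+1}/\log N_k>1$,
\[
\sum_k|B^\theta_{N_k}f|<\infty\quad\text{and}\quad
\sum_{N\ge2}\frac{|B_N^\theta f|}{N\log N}<\infty\qquad\text{a.e.}
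\]
By Kronecker's lemma, the logarithmic means of $|B_N^\theta f|$ then tend to zero a.e.

\begin{thm}\label{thm:irr}
\begin{enumerate}
\item[(a)] If $P$ is not of the form $cn^2+c'$, then every irrational non-Liouville number is logarithmically good.
\item[(b)] If $P(n)=n$, then a dense set of Liouville numbers is logarithmically good.
\item[(c)] For every $P$ and every infinite $\mathcal N\subset\N$, the set of $\theta$ for which $(B_N^\theta)_{N\in\mathcal N}$ is universally $L^1$-bad contains $\Q$ and is residual.
\end{enumerate}
\end{thm}

Thus, for the weights $e(n\theta)$ and the lengths $2^{2^k}$, both questions of \cite{BE} are answered: almost every number is good, and not every Liouville number is bad. We do not settle the questions as posed, which concern all lengths. Nor do we prove (iii) at the endpoint $\alpha=0$, where we need the extra integrability in (iv).

The proof of Theorem \ref{thm:main}(a) rests on square-root cancellation without any logarithmic loss. For smooth cutoffs this phenomenon is known. It reflects the classification of cuspidal theta series (Serre, Stark \cite{SS}), and for linear phases with rational parameters it was established by Cellarosi and Osman \cite{CO}. We need sharp cutoffs and give a direct proof. The passage from such a bound to $L^1$ is Kolmogorov's truncation argument, used for sparse averages in \cite{UZ,L2,C}. In particular, (i) can also be deduced from our exponential sum estimate and Christ's criterion in \cite{C}. Theorem \ref{thm:irr}(a) is a quantitative form of the idea of \cite{L3}.

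\section{Main tool}

We use the following classical estimate of Hardy and Littlewood \cite{HL}, see also \cite{FJK}. If $h$ and $r\ge1$ are coprime, $\lambda\in\R$ and $I$ is an interval of integers, then
\begin{equation}\label{eq:HL}
\Big|\sum_{n\in I}e\Big(\frac{hn^2}r+\lambda n\Big)\Big|\le C\Big(\frac{|I|}{\sqrt r}+\sqrt r\Big).
\end{equation}

\begin{prop}\label{prop:theta}
Let $b$ be $M$-periodic and balanced for $n^2$, with $|b|\le1$. Then, with an absolute constant $C$,
\[
\Big|\sum_{n=1}^N b(n)e(\xi n^2)\Big|\le CM^2\sqrt N\qquad(N\in\N,\ \xi\in\R).
\]
\end{prop}

\begin{proof}
By Dirichlet's theorem, $\xi=h/r+\eta$ with $(h,r)=1$, $1\le r\le8MN$ and $|\eta|\le1/(8N\Pi)$, where $\Pi:=Mr$. Put
\[
c(n):=b(n)e(hn^2/r),\qquad g(t):=e(\eta t^2).
\]
The sequence $c$ has period $\Pi$. It has mean zero because $b$ is balanced. So its sum over any interval equals its sum over an interval shorter than $\Pi$. The Fourier coefficients of $b$ have $\ell^1$ norm at most $\sqrt M$. By \eqref{eq:HL}, every sum of $c$ over an interval is therefore bounded by
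\[
C\sqrt M\cdot M\sqrt r\le C'M^2\sqrt N=:K.
\]

Let $V:=\lfloor N/\Pi\rfloor$. On $[0,N]$ we have $|g'|\le\pi/(2\Pi)$, so by partial summation the terms with $V\Pi<n\le N$ contribute $O(K)$. We may now assume $V\ge1$. We may also assume $\eta\neq0$, as otherwise the remaining terms sum to zero. Their sum is
\[
\sum_{t=1}^\Pi c(t)G(t),\qquad G(t):=\sum_{v=0}^{V-1}g(t+v\Pi).
\]

We claim that $|G'|\le C/\Pi$ on $[0,\Pi]$. Fix $t$ and put $s_v:=t+v\Pi$ and $\delta_v:=\eta\Pi(2s_v+\Pi)$. Then $g(s_{v+1})=e(\delta_v)g(s_v)$, and $0<|\delta_v|\le3/8$ for $0\le v<V$. Hence
\[
g'(s_v)=\frac{2\pi i}{\Pi}\cdot\frac{2s_v}{2s_v+\Pi}\cdot\frac{\delta_v}{e(\delta_v)-1}\,\big(g(s_{v+1})-g(s_v)\big).
\]
The factor $2s_v/(2s_v+\Pi)$ is monotone in $v$ and lies in $[0,1]$. The next factor is a fixed smooth function on $[-3/8,3/8]$, evaluated along a monotone sequence. Their product is thus bounded and of bounded variation, uniformly in all parameters. Partial summation in $v$ proves the claim.

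Finally, since $\sum_{t=1}^\Pi c(t)=0$,
\[
\sum_{t=1}^\Pi c(t)G(t)=\sum_{t=1}^{\Pi-1}\Big(\sum_{n\le t}c(n)\Big)\big(G(t)-G(t+1)\big)=O(K).\qedhere
\]
\end{proof}

To treat a general $q$ we complete the square. Since $2q\in\Z[\cdot]$, there are integers $u\ge1$, $s\ne0$, $v$ and $w$ with
\begin{equation}\label{eq:square}
(un+v)^2=s\,q(n)+w .
\end{equation}
Given $a$, define $b(un+v):=a(n)$, and let $b$ vanish outside $u\Z+v$. Then $b$ is periodic, and it is balanced for $n^2$ if and only if $a$ is balanced for $q$. In that case Proposition \ref{prop:theta} gives
\begin{equation}\label{eq:theta}
\sup_{\xi\in\R}\Big|\sum_{n=1}^Na(n)e(\xi q(n))\Big|\le C_{a,q}\sqrt N .
\end{equation}

Next we isolate the unbalanced part of a weight. Let $G_M$ be the group of residues $\varepsilon$ modulo $M$ that are congruent to $\pm1$ modulo each prime power exactly dividing $M$. For $M$-periodic $b$ set
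\[
b^\circ(n):=\frac1{|G_M|}\sum_{\varepsilon\in G_M}b(\varepsilon n).
\]

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item[(a)] The weight $b-b^\circ$ is balanced for $n^2$, and $b^\circ(n)$ depends only on $n^2\bmod M^2$.
\item[(b)] Every periodic $a$ is a sum $a'+a''$, where $a''$ is balanced for $q$ and $a'(n)=h(q(n))$ for a periodic function $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $\xi\in\Q$, and let $M'$ be a common multiple of $M$ and the denominator of $\xi$. Each $\varepsilon\in G_M$ lifts to an element of $G_{M'}$, whose square is $1$ modulo $M'$. A change of variable gives
\[
\E\,b(\varepsilon n)e(\xi n^2)=\E\,b(n)e(\xi n^2),
\]
which proves the first assertion. If $n^2\equiv n'^2\pmod{M^2}$, then each prime power dividing $M$ divides $n-n'$ or $n+n'$. So $n'\equiv\varepsilon n\pmod M$ for some $\varepsilon\in G_M$, which proves the second.

(b) Let $b$ correspond to $a$ as above, let $\iota$ be the indicator of $u\Z+v$, and let $M$ be a common period of $b$ and $\iota$. Put $b':=b^\circ/\iota^\circ$ on $u\Z+v$ and $b':=0$ elsewhere. The functions $b^\circ$ and $\iota^\circ$ are $G_M$-invariant, and $b^\circ$ vanishes wherever $\iota^\circ$ does. Hence $(b')^\circ=b^\circ$, and $b-b'$ is balanced by (a). Take $a'(n):=b'(un+v)$. By (a) and \eqref{eq:square}, it depends only on $q(n)\bmod M^2$.
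\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ex}]
(a) For a character $\chi$ modulo $M$ we have $\chi^\circ=0$ if $\chi$ is nontrivial on $G_M$, that is, if some component is odd. Otherwise $\chi^\circ=\chi$, and $\chi$ equals $1$ on $\{n:n^2\equiv1\bmod M^2\}$.

(b) Let $m\equiv2\pmod4$, and let $2^jM'$ be any multiple of $m$, with $M'$ odd. Define $n'$ by $n'\equiv-1-n\pmod{2^j}$ and $n'\equiv n\pmod{M'}$. The involution $n\mapsto n'$ preserves $n^2+n$ modulo $2^jM'$. It changes the sign of $e(nr/m)$, because $n'-n$ is an odd multiple of $m/2$. So the weight is balanced.

For any $m$, the sum of $e(nr/m)$ over the solutions of $n^2+n\equiv0\pmod m$ is a product of factors $1+\zeta$. Here $\zeta$ is a primitive root of unity of order $\ell^j$, one for each prime power $\ell^j$ exactly dividing $m$. The product vanishes only if $m\equiv2\pmod 4$.

(c) If $m\theta\in\Z$, the weight is a nonzero constant on $\{n:m^2\mid n^2\}$.
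\end{proof}

We shall apply \eqref{eq:theta} in the following form. Write $S_N:=NA_N$.

\begin{cor}\label{cor:L2}
Let $a$ be balanced for $q$. For every system, $g\in L^2$, $N\ge2$ and $2\le p<\infty$,
\begin{align}
\|S_Ng\|_2&\le C\sqrt N\,\|g\|_2,\label{eq:L2}\\
\Big\|\Big(\frac1N\sum_{t\le N}|S_tg|^p\Big)^{1/p}\Big\|_2&\le C_p\sqrt N\,\|g\|_2,\label{eq:Lp}\\
\Big\|\max_{t\le N}|S_tg|\Big\|_2&\le C\sqrt N\log N\,\|g\|_2 .\label{eq:max}
\end{align}
The constants may depend on $a$ and $q$.
\end{cor}

\begin{proof}
The first inequality follows from \eqref{eq:theta} and the spectral theorem. By Calder\'on's transference principle \cite{Ca}, it suffices to prove the others for the shift on $\Z$. We may discard finitely many terms, shift $n$, subtract a constant from $q$ and change its sign. So we assume that $q(0)=0$ and that $q$ increases on $[0,\infty)$. Then
\begin{equation}\label{eq:gap}
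q(t')-q(t)\ge(t'-t)^2/2\qquad(t'\ge t\ge0).
\end{equation}

We use a Rademacher--Menshov decomposition of $g$, as in \cite{CK}. Let $L=2^J$ be the least power of two with $L\ge q(N)$. For $0\le j\le J$, let $\mathcal I_j$ consist of the intervals $(i2^{-j}L,(i+1)2^{-j}L]$, $i\in\Z$. Put
\[
V_j(x):=\Big(\sum_{I\in\mathcal I_j}|S_N(g\one_I)(x)|^2\Big)^{1/2}.
\]
By \eqref{eq:L2}, which holds on $\Z$ as well, $\|V_j\|_2\le C\sqrt N\|g\|_2$.

Fix $x$, and let $z$ be the largest multiple of $L$ not exceeding $x$. For $t\le N$,
\[
S_tg(x)=S_N\big(g\one_{(z,\,x+q(t)]}\big)(x).
\]
The interval here has length less than $2L$. The binary expansion of this length splits it into intervals $I_j(t)\in\mathcal I_j$, at most one for each $j$. Hence $|S_tg(x)|\le\sum_{j=0}^JV_j(x)$, and \eqref{eq:max} follows.

Moreover, $x+q(t)$ is within $2^{-j}L$ of the right endpoint of $I_j(t)$. By \eqref{eq:gap}, a given $I\in\mathcal I_j$ equals $I_j(t)$ for at most $C2^{-j/2}N$ values of $t$. Minkowski's inequality and $p\ge2$ now give
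\[
\Big(\frac1N\sum_{t\le N}|S_tg(x)|^p\Big)^{1/p}\le C\sum_{j=0}^J2^{-j/(2p)}V_j(x),
\]
which implies \eqref{eq:Lp}.
\end{proof}

\section{Weighted Conze principle}

Let $(U_k)$ be a sequence of finite linear combinations of powers of $T$. We say that it is \emph{of weak type} if, with one constant $C$ for all systems,
\[
\mu\big(\sup_k|U_kf|>\lambda\big)\le C\lambda^{-1}\|f\|_1\qquad(f\in L^1,\ \lambda>0).
\]
The next lemma is the weighted Conze principle of \cite[Theorem 3.3]{BE}, in the slightly greater generality that we need.

\begin{lemma}\label{lem:conze}
A sequence that is not of weak type is universally $L^1$-bad.
\end{lemma}

\begin{proof}
Suppose that in some ergodic system on a nonatomic standard space there is no $f\in L^1$ with $\sup_k|U_kf|=\infty$ a.e. By the Stein--Sawyer principle (\cite{Sa}, in the form \cite[Lemma 3.2]{BE}), the weak type inequality holds in that system. Apply it to functions that are constant on the levels of a tall Rokhlin tower. This gives the same inequality for the shift on $\Z$, for finitely supported functions and any finite set of indices $k$. Calder\'on's transference and monotone convergence then give it in all systems.
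\end{proof}

We use the following theorem of Buczolich and Mauldin \cite{BM} and LaVictoire \cite[Theorem 1.1]{L1}.

\begin{thm}\label{thm:BM}
For every infinite $\mathcal N\subset\N$, the averages $\aveN T^{n^2}$, $N\in\mathcal N$, are not of weak type.
\end{thm}

We also use that roots can be extracted. Given a system $(X,\mu,R)$ and $D\in\N$, the tower of height $D$ over $R$ is a system $T$ on $X\times\Z_D$ with $T^D=R\times\mathrm{id}$. Thus, if $(U_k(T^D))$ is of weak type, so is $(U_k(T))$.

Badness of all quadratic polynomials is due to Buczolich, see the introduction of \cite{BE}. We deduce the version we need directly from Theorem \ref{thm:BM}.

\begin{lemma}\label{lem:prog}
For all $m\in\N$ and $r\in\Z$, the averages
\[
\frac1N\sum_{n\le N,\ n\equiv r\,(m)}T^{q(n)},\qquad N\in\N,
\]
are not of weak type.
\end{lemma}

\begin{proof}
These operators are positive. Weak type is therefore preserved when we delete terms, add finitely many terms, or change the lengths by a bounded factor. Replacing $T$ by $T^s$ and using \eqref{eq:square}, we reduce to $q(n)=n^2$.

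Suppose that the averages are of weak type. Write $r=d_0r'$ and $m=d_0m'$ with $(r',m')=1$. Given $c$ coprime to $m'$, choose $\ell\in\N$ with $\ell c\equiv r'\pmod{m'}$. If $n\equiv c\pmod{m'}$, then $d_0\ell n\equiv r\pmod m$. Keeping only these terms and extracting a root of order $(d_0\ell)^2$, we obtain weak type for the class $c$ modulo $m'$. Summing over $c$, we see that
\[
W_Tf:=\sup_N\frac1N\sum_{n\le N,\ (n,m')=1}T^{n^2}|f|
\]
satisfies a weak type inequality with some constant $C$ in all systems.

Let $\mathcal D$ be the set of positive integers all of whose prime factors divide $m'$. Then $Z:=\sum_{d\in\mathcal D}d^{-1/2}$ is finite. Every $n$ is uniquely the product of some $d\in\mathcal D$ and an integer coprime to $m'$, so
\[
\sup_N\aveN T^{n^2}|f|\le\sum_{d\in\mathcal D}d^{-1}W_{T^{d^2}}f.
\]
The right side exceeds $Z\lambda$ only if $W_{T^{d^2}}f>\lambda\sqrt d$ for some $d\in\mathcal D$. This happens on a set of measure at most $CZ\lambda^{-1}\|f\|_1$, contradicting Theorem \ref{thm:BM}.
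\end{proof}

\section{Proof of Theorem \ref{thm:main}}

For $f\in L^1$ and $k\in\N$ put $f_k:=f\one_{\{|f|\le2^k\}}$. Summing geometric series gives
\begin{equation}\label{eq:kolm}
\sum_k2^k\mu(|f|>2^k)\le2\|f\|_1,\qquad\sum_k2^{-k}\|f_k\|_2^2\le2\|f\|_1 .
\end{equation}
By the first bound and the Borel--Cantelli lemma, for a.e.\ $x$ and all large $k$,
\begin{equation}\label{eq:trunc}
f(T^{q(n)}x)=f_k(T^{q(n)}x)\qquad(1\le n\le2^k).
\end{equation}
We may therefore replace $f$ by $f_k$ for the lengths in $\Delta_k:=(2^{k-1},2^k]$.

\begin{proof}[Proof of Theorem \ref{thm:main}(a)]
(i) Each $\Delta_k$ contains a bounded number of the $N_i$. By \eqref{eq:L2} and \eqref{eq:kolm},
\[
\sum_k\sum_{N_i\in\Delta_k}\|A_{N_i}f_k\|_2^2\le C\sum_k2^{-k}\|f_k\|_2^2<\infty,
\]
so $A_{N_i}f\to0$ a.e.

(ii) It suffices to consider integers $p\ge2$. Let
\[
D_k:=\Big(2^{-k}\sum_{N\in\Delta_k}|A_Nf_k|^p\Big)^{1/p}.
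\]
By \eqref{eq:Lp} and \eqref{eq:kolm}, $\sum_k\|D_k\|_2^2<\infty$. So $D_k\to0$ a.e. Splitting $[1,Y]$ into the blocks $\Delta_k$ and using \eqref{eq:trunc} proves the assertion.

(iii) Partial summation gives
\[
|A_N^\alpha f|\le\sum_{t=1}^{N-1}|A_tf|\cdot\frac\alpha N\int_t^{t+1}\Big(1-\frac yN\Big)^{\alpha-1}dy .
\]
Choose $p>\max(1,1/\alpha)$, so that $(1-y)^{\alpha-1}\in L^{p'}(0,1)$. By H\"older's inequality the right side is at most $C_{\alpha,p}\big(\frac1N\sum_{t\le N}|A_tf|^p\big)^{1/p}$. Now apply (ii).

(iv) Write $f_k=g_k+h_k$ with $g_k:=f\one_{\{|f|\le2^k/k^2\}}$. The terms of the sequence $(k^22^{-k})$ that do not exceed $1/y$ have sum $O(1/y)$. So \eqref{eq:max} gives
\[
\sum_k\Big\|\max_{N\in\Delta_k}|A_Ng_k|\Big\|_2^2\le C\sum_kk^22^{-k}\|g_k\|_2^2\le C\|f\|_1 .
\]
A number $y>0$ lies in $(2^k/k^2,2^k]$ for $O(\log\log(e^e+y))$ values of $k$. Hence, by the triangle inequality,
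\[
\sum_k\Big\|\max_{N\in\Delta_k}|A_Nh_k|\Big\|_1\le C\sum_k\|h_k\|_1\le C\int|f|\log\log(e^e+|f|)\,d\mu .
\]
Both maxima therefore tend to zero a.e.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(b)]
Write $a=a'+a''$ as in Lemma \ref{lem:split}, with $a'(n)=h(q(n))$ and $h$ of period $m$. Since $a$ is not balanced, $a'(r)\ne0$ for some $r$. By part (a), the contribution of $a''$ to $A^\alpha_{2^k}f$ tends to zero a.e.\ for every $f\in L^1$. In view of Lemma \ref{lem:conze}, it remains to show that the averages with weight $a'$ are not of weak type.

Let $T$ be any system and let $0\le f\in L^1$. Form the product of $T$ with the shift on $\Z_m$, and put $F:=f\otimes\one_{\{q(r)\}}$. At a point $(x,0)$, only the $n$ with $q(n)\equiv q(r)\pmod m$ contribute to the averages of $F$. They all have the weight $a'(r)$, and they include every $n\equiv r\pmod{2m}$. So, for the weight $a'$,
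\[
|A^\alpha_{2^k}F(x,0)|\ge|a'(r)|\,2^{-\alpha-k}\sum_{n\le2^{k-1},\ n\equiv r\,(2m)}f(T^{q(n)}x).
\]
Weak type of the left side would contradict Lemma \ref{lem:prog}.

The cases $\alpha=0$ and $\alpha>0$ rule out (i) and (iii). The inequality $|A_N^1f|\le\frac1N\sum_{t\le N}|A_tf|$ rules out (ii).
\end{proof}

\section{Proof of Theorem \ref{thm:irr}}

Call a sequence $(\omega_N)_{N\ge2}$ of nonnegative numbers \emph{admissible} if
\[
\sup_{Y\ge2}\ \sum_{Y\le N\le Y^2}\omega_N<\infty.
\]
Both $1/(N\log N)$ and the indicator of a sequence with $\inf_k\log N_{k+1}/\log N_k>1$ are admissible. So it suffices to prove that $\sum_N\omega_N|B_N^\theta f|<\infty$ a.e.\ for every admissible $\omega$.

\begin{lemma}\label{lem:log}
Let $\omega$ be admissible and $0<\delta<1$. Suppose that for all large $N$ we can write $e(\theta P(n))=u_N(n)+v_N(n)$ for $n\le N$, where
\[
|u_N|\le2,\qquad\sup_\xi\Big|\aveN u_N(n)e(\xi n^2)\Big|\le CN^{-\delta},
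\]
and where $\epsilon_N:=\aveN|v_N(n)|$ satisfies $\sum_N\omega_N\epsilon_N<\infty$. Then $\sum_N\omega_N|B_N^\theta f|<\infty$ a.e.\ for every system and every $f\in L^1$.
\end{lemma}

\begin{proof}
By \eqref{eq:trunc}, we may replace $f$ by $f_k$ when $N\in\Delta_k$. The average of $f_k$ with weight $v_N$ has $L^1$ norm at most $\epsilon_N\|f\|_1$.

For the weight $u_N$, split $f_k$ at the height $N^{\delta/2}$. By the spectral theorem, the average of the lower part has $L^2$ norm at most $CN^{-\delta/2}$. This is summable against $\omega_N$. The average of the upper part has $L^1$ norm at most
\[
2\int_{\{N^{\delta/2}<|f|\le2N\}}|f|\,d\mu .
\]
A value $y$ of $|f|$ occurs here only for $y/2\le N<y^{2/\delta}$. These $N$ have total $\omega$-weight bounded independently of $y$. Thus all three contributions are summable in $L^1$.
\end{proof}

We need Weyl's inequality in the following standard form, see \cite[Proposition 4.3]{GT}. For each $d$ there is $C_d$ with this property. If $0<\sigma\le1/2$ and
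\[
\Big|\aveN e(\xi_1n+\dots+\xi_dn^d)\Big|\ge\sigma,
\]
then there is an integer $m$ with
\begin{equation}\label{eq:weyl}
1\le m\le\sigma^{-C_d},\qquad\|m\xi_j\|\le\sigma^{-C_d}N^{-j}\quad(1\le j\le d).
\end{equation}
Here $\|\cdot\|$ is the distance to the nearest integer.

\begin{proof}[Proof of Theorem \ref{thm:irr}(a)]
There are $c_0,\kappa>0$ with $\|n\theta\|\ge c_0n^{-\kappa}$ for all $n\in\N$. The polynomial $P$ has a nonzero coefficient $c$ in some degree other than $0$ and $2$. Let $d:=\max(2,\deg P)$, and choose $0<\delta<1$ with $C_d\delta(\kappa+1)<1$.

Suppose that $|\aveN e(\theta P(n)+\xi n^2)|\ge N^{-\delta}$ for some $\xi$. Then \eqref{eq:weyl} gives $m\le N^{C_d\delta}$ with $\|mc\theta\|\le N^{C_d\delta-1}$, which is impossible for large $N$. So Lemma \ref{lem:log} applies with $v_N=0$.
\end{proof}

For Liouville numbers, the idea is that $b^\circ$ is small on average when $b$ is an additive character whose modulus has many prime factors. Let $\nu(m)$ be the number of distinct primes dividing $m$.

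\begin{prop}\label{prop:liou}
Let $P(n)=n$, and let $r_j/m_j$ be the convergents of an irrational $\theta$. If
\begin{equation}\label{eq:cf}
\sum_{j:\,m_j\ge2}2^{-\nu(m_j)/2}\log\frac{2\log m_{j+1}}{\log m_j}<\infty,
\end{equation}
then $\theta$ is logarithmically good.
\end{prop}

\begin{proof}
Fix $0<\delta\le1/5$ with $C_2\delta\le1/10$, and let $N$ be large. If
\[
\Big|\aveN e(n\theta+\xi n^2)\Big|<N^{-\delta}\qquad\text{for all }\xi,
\]
take $v_N:=0$. Otherwise \eqref{eq:weyl} gives a reduced fraction $r/m$ with $m\le N^{1/10}$ and $|m\theta-r|\le N^{-9/10}$. By Legendre's criterion it is a convergent $r_j/m_j$. Since $|m_j\theta-r_j|\ge1/(2m_{j+1})$, we obtain
\begin{equation}\label{eq:range}
m_j\le N\le m_{j+1}^2 .
\end{equation}

Put $b(n):=e(nr_j/m_j)$ and $\eta:=\theta-r_j/m_j$, and define
\[
u_N(n):=(b-b^\circ)(n)\,e(\eta n),\qquad v_N(n):=b^\circ(n)\,e(\eta n).
\]
By Lemma \ref{lem:split}, Proposition \ref{prop:theta} and partial summation,
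\[
\sup_\xi\Big|\sum_{n=1}^Nu_N(n)e(\xi n^2)\Big|\le C(1+N|\eta|)\,m_j^2\sqrt N\le CN^{4/5}.
\]

By the Chinese remainder theorem,
\[
b^\circ(n)=\prod_{\ell^i\,\|\,m_j}\cos\big(2\pi c_\ell n/\ell^i\big)
\]
with integers $c_\ell$ not divisible by $\ell$. The factors are independent for $n$ uniform modulo $m_j$. Each has mean square $1/2$, unless $\ell^i=2$. Hence
\[
\epsilon_N\le2\,\E|b^\circ|\le2^{(3-\nu(m_j))/2}.
\]
For admissible $\omega$, the range \eqref{eq:range} has $\omega$-weight $O\big(\log(2\log m_{j+1}/\log m_j)\big)$. So \eqref{eq:cf} gives $\sum_N\omega_N\epsilon_N<\infty$, and Lemma \ref{lem:log} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(b)]
Prescribe an arbitrary long initial block of partial quotients, and continue inductively. Among the first $j+\nu(m_j)$ primes there are $j$ that do not divide $m_j$. For large $j$ they are all at most $m_j^2$, so their product $Q_j$ is at most $m_j^{2j}$. Choose the next partial quotient $c\in[m_j^j,m_j^j+Q_j)$ so that $Q_j$ divides $m_{j+1}=cm_j+m_{j-1}$. Then
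\[
\nu(m_{j+1})\ge j,\qquad m_j^j\le m_{j+1}\le m_j^{3j}.
\]
The resulting $\theta$ is a Liouville number satisfying \eqref{eq:cf}. The initial block was arbitrary, so these numbers are dense.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}(c)]
We follow \cite{BE}, using Theorem \ref{thm:BM} for the given set of lengths. We may assume $P(0)=0$. Let $m\theta\in\Z$. Form the product of a system $T$ with the shift on $\Z_{m^2}$, and put $F:=f\otimes\one_{\{0\}}$. Then
\[
B_N^\theta F(x,0)=\frac1N\sum_{n\le N/m}f(T^{m^2n^2}x).
\]
Extract a root of order $m^2$ and apply Theorem \ref{thm:BM} to the lengths $\lfloor N/m\rfloor$, $N\in\mathcal N$. This shows that $(B_N^\theta)_{N\in\mathcal N}$ is not of weak type.

For $K\in\N$, let $O_K$ be the set of $\theta$ for which there are a system, an $f\in L^1$ and a finite $\mathcal F\subset\mathcal N$ with
\[
\mu\Big(\max_{N\in\mathcal F}|B_N^\theta f|>1\Big)>K\|f\|_1 .
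\]
By Fatou's lemma the left side is lower semicontinuous in $\theta$, so $O_K$ is open. We have just seen that it contains $\Q$. Thus $\bigcap_KO_K$ is residual and contains $\Q$, and Lemma \ref{lem:conze} applies to each of its elements.
\end{proof}

\section{Further questions}

We close with three problems that our methods leave open.
\begin{itemize}
\item[1)] Does Theorem \ref{thm:main}(a)(iii) hold for $\alpha=0$? The simplest case is the convergence of $\aveN(-1)^nT^{n^2+n}f$ for $f\in L^1$. The usual passage from lacunary to arbitrary lengths uses positivity, and the positive averages are bad.
\item[2)] Is there an irrational $\theta$ for which $\aveN e(n\theta)T^{n^2}f$ converges a.e.\ along $N=2^k$ for every $f\in L^1$?
\item[3)] Does Theorem \ref{thm:main} have an analogue for polynomials of higher degree?
\end{itemize}

\end{document}
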